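\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{num}[thm]{}

\def\fk{{\mathrm{k}}}
\def\ind{{\rm Ind}}
\def\aut{{\rm Aut}}
\def\St{{\rm St}}
\def\sgn{{\rm sgn}}
\def\Bb{{\mathcal B}}
\def\Dd{{\mathcal D}}
\def\Rr{{\mathcal R}}
\def\Ss{{\mathcal S}}
\def\Xx{{\mathcal X}}
\def\Yy{{\mathcal Y}}
\def\tC{\widetilde{C}}
\def\tL{\widetilde{L}}

\begin{document}

\title[Fixed points and vertices]{A short proof, and a correction, of the Maginnis--Onofrei theorem on vertices of Lefschetz modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ have parabolic characteristic $p$, and let $T$ be a $p$-subgroup whose centralizer has a component of Lie type in characteristic $p$. Maginnis and Onofrei described the fixed points of $T$ on the complex of $p$-centric $p$-radical subgroups, and gave conditions for $T$ to be a vertex of its reduced Lefschetz module. We obtain their fixed point theorem from three poset maps, all governed by one lemma. We deduce that their conditions yield a unique summand with vertex $T$, lying in a block with defect group $T$. The converse is false as stated in their paper. We prove it outside an explicit list of cases involving graph automorphisms for $p\le 3$, and show that it fails in each of those cases.
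\end{abstract}

\maketitle

\section{Introduction}

For a finite simple group of Lie type in characteristic $p$, the alternating sum of the reduced mod $p$ chain groups of the building is, up to sign, the Steinberg module. The same sum can be formed for any complex of subgroups of a finite group $G$, and is called the reduced Lefschetz module. For the complex of all nontrivial $p$-subgroups it is virtually projective, by work of Quillen \cite{qu78} and Webb \cite{wb87}.

Projectivity is lost in general for the complex $\Dd(G)$ of $p$-centric $p$-radical subgroups, which models many of the sporadic geometries in Benson and Smith \cite{bs}. Sawabe \cite{sa06} bounded the vertices that can occur, and Grizzard \cite{gri} located nonprojective parts in nonprincipal blocks by computing characters. Maginnis and Onofrei \cite{mo}, building on \cite{mo4,mo5}, gave a structural explanation for groups of parabolic characteristic $p$. They identify the fixed point set $\Dd(G)^T$ with $\Dd(H)$ for a section $H$ of $TC_G(T)$ \cite[Thms.~3.3 and 3.6]{mo}. Their main theorem \cite[Thm.~5.4]{mo} treats the case where $H$ is of Lie type. It states that $T$ is a vertex if and only if three conditions (a)--(c) hold, and that there is then a unique summand with vertex $T$, lying in a block with defect group $T$.

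The purpose of this paper is to give a simpler proof. In \cite{mo} the fixed point set is found in twelve steps, through several collections of ``distinguished'' subgroups, and each contracting homotopy must be shown to stay inside the collection at hand. Here we pass instead to the radical subgroups of $TC_G(T)$. Three maps then suffice. Each fiber is the poset of \emph{all} radical subgroups above a given subgroup, or a fixed point set in such a poset, so a single classical lemma contracts them all. This gives the fixed point theorems under their original hypotheses (Proposition \ref{reduce} and Theorem \ref{fixed}). For the vertices, a tensor product formula and a dimension count replace the study of blocks along a normal series of $N_G(T)$.

One assertion of \cite[Thm.~5.4]{mo} cannot be proved, because it is false: $T$ can be a vertex although (a)--(c) fail. Theorem \ref{main} proves all the other assertions, and proves this one in every case in which it is true. The exceptions require an element of $N_G(T)$ that induces an odd permutation of the nodes of the diagram of $H$, and there are none for $p\ge5$.

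The idea of intersecting first with $TC_G(T)$ and then with a normal subgroup of it comes from \cite{mo4,mo}. The lemmas of Section 2 are known, and we include their short proofs. Proposition \ref{tensor} adapts the singular set argument of Brown, Quillen and Webb; see \cite[\S4]{qu78} and \cite{wb91}. For extensions of the Steinberg module see Schmid \cite{sch}, and for the effect of outer automorphisms on the full $p$-subgroup complex see Piterman \cite{pit}. No result of \cite{mo,mo4,mo5} is used before Section 6.

Section 2 concerns radical subgroups, and Section 3 the fixed point sets. Section 4 contains the representation theory, and Section 5 the main theorem. Counterexamples to the uncorrected statement are in Section 6.

\section{Collections of radical subgroups}

All groups and posets are finite, and $p$ is a prime dividing $|G|$.

\subsection*{Radical subgroups and parabolic characteristic}

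A group $X$ has {\it characteristic $p$} if $C_X(O_p(X))\le O_p(X)$. It has {\it parabolic characteristic $p$} if $N_X(Q)$ has characteristic $p$ whenever $Q\ne1$ is a $p$-subgroup normalized by a Sylow $p$-subgroup of $X$. An element of order $p$ in the center of a Sylow $p$-subgroup is {\it $p$-central}. A subgroup without such elements is {\it purely noncentral}.

A $p$-subgroup $R$ of $X$ is {\it radical} if $R=O_p(N_X(R))$. It is {\it centric} if it contains every $p$-element of $C_X(R)$, a property inherited by its $p$-overgroups. We write $\Ss(X)\supseteq\Bb(X)\supseteq\Dd(X)$ for the posets of nontrivial $p$-subgroups, of the radical ones among them, and of the centric radical ones.

\begin{lem}\label{normal}
If $R$ is radical in $X$ and $L\trianglelefteq X$, then $O_p(X)\le R$, and $R\cap L$ is radical in $L$.
\end{lem}

\begin{proof}
Let $Q$ be a $p$-subgroup normalized by $N_X(R)$. Then $N_{RQ}(R)$ is a normal $p$-subgroup of $N_X(R)$, so it equals $R$. Normalizers grow in $p$-groups, hence $Q\le R$. Apply this to $Q=O_p(X)$ and to $Q=O_p(N_L(R\cap L))$.
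\end{proof}

For the next lemma compare \cite[Prop.~3.7]{mo4}. We use Thompson's $A\times B$ lemma \cite[24.2]{asch}: if $A\times B$ acts on a $p$-group $F$, where $A$ is a $p'$-group and $B$ a $p$-group, and $A$ centralizes $C_F(B)$, then $A$ centralizes $F$.

\begin{lem}\label{selfcent}
Let $G$ have parabolic characteristic $p$, and let $R$ be a $p$-subgroup containing a $p$-central element of $G$.
\begin{itemize}
\item[(i)] $C_G(R)$ has characteristic $p$.
\item[(ii)] If $R$ is radical in a subgroup $X\ge RC_G(R)$, then $C_G(R)\le R$. In particular, if $R\in\Bb(G)$ then $R\in\Dd(G)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $|R|=p$, then $N_G(R)$ has characteristic $p$, and hence so does its normal subgroup $C_G(R)$ of $p'$-index. Otherwise let $Q$ be a maximal subgroup of $R$ containing a $p$-central element. By induction $C_G(Q)$ has characteristic $p$. The group $F=O_p(C_G(Q))$ is normalized by $R$ and by $C_G(R)$, so $C_F(R)\le O_p(C_G(R))$. If a $p'$-element $x\in C_G(R)$ centralizes $O_p(C_G(R))$, then it centralizes $F$ by Thompson's lemma, whence $x=1$. So the centralizer of $O_p(C_G(R))$ in $C_G(R)$ is a normal $p$-subgroup, as required.

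(ii) The group $O_p(C_G(R))$ is normal in $N_X(R)$, so it lies in $R$ and is therefore central in $C_G(R)$. By (i) it is all of $C_G(R)$.
\end{proof}

\subsection*{A contractibility lemma}

Topological terms applied to a poset refer to its order complex. Let a group $A$ act on posets $\Xx$ and $\Yy$. Equivariant poset maps $f,g:\Xx\to\Yy$ with $f\le g$ are $A$-homotopic. If $\Xx$ is $A$-contractible and $T\trianglelefteq A$, then the fixed point set $\Xx^T$ is $A$-contractible. The {\it fiber} of $f$ over $y\in\Yy$ is $f^{-1}(\Yy_{\ge y})$, and $A_y$ denotes the stabilizer of $y$.

\begin{thm}[{Quillen; Th\'evenaz and Webb \cite[Thm.~1]{tw}}]\label{fiber}
An equivariant poset map whose fiber over each $y$ is $A_y$-contractible is an $A$-homotopy equivalence.
\end{thm}

The following is a form of Bouc's theorem \cite{bouc}; see also \cite[Thm.~2]{tw} and \cite{gr}.

\begin{lem}\label{bouc}
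Let $A$ act on a group $X$ by automorphisms, and let $Q\in\Ss(X)$ be $A$-invariant. Then $\Bb(X)_{\ge Q}$ and $\Bb(X)^Q$ are $A$-contractible.
\end{lem}

\begin{proof}
For the first poset we use downward induction on $|Q|$, for all $A$ at once. If $Q$ is radical, it is the least element. Otherwise $Q^*=O_p(N_X(Q))>Q$ and $\Bb(X)_{\ge Q}\subseteq\Ss(X)_{>Q}$. The fiber of this inclusion over $P$ is $\Bb(X)_{\ge P}$, so the inclusion is an $A$-homotopy equivalence by induction and Theorem \ref{fiber}. Finally, $\Ss(X)_{>Q}$ is contracted by
$$P\ge N_P(Q)\le N_P(Q)Q^*\ge Q^*.$$

By Theorem \ref{fiber} again, $\Bb(X)\subseteq\Ss(X)$ is now an $\aut(X)$-homotopy equivalence. Thus $\Bb(X)^Q$ is $A$-homotopy equivalent to $\Ss(X)^Q$, which is contracted by $P\le PQ\ge Q$.
\end{proof}

\section{The fixed point sets}

\begin{ntn}\label{notation}
From now on $G$ has parabolic characteristic $p$ and $T$ is a $p$-subgroup of $G$. Put
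$$N=N_G(T),\qquad C=TC_G(T),\qquad O=O_p(C),$$
and let $\Rr$ be the $N$-poset of those $R\in\Bb(C)$ which contain a $p$-central element of $G$. By Lemma \ref{normal}, every $R\in\Bb(C)$ satisfies $T\le O\le R$, and hence $C_G(R)\le C$.
\end{ntn}

\begin{prop}\label{reduce}
The posets $\Dd(G)^T$ and $\Rr$ are $N$-homotopy equivalent. In particular, $\Dd(G)^T$ is $N$-contractible if $O$ contains a $p$-central element of $G$.
\end{prop}

\begin{proof}
Let $\Yy$ be the poset of $p$-subgroups of $C$ which are normalized by $T$ and contain a $p$-central element of $G$. If $P\in\Dd(G)^T$ and $S$ is a Sylow $p$-subgroup of $G$ containing $PT$, then $Z(S)\le P\cap C$, because $P$ is centric. So there are $N$-equivariant poset maps
$$\Dd(G)^T\longrightarrow\Yy\longleftarrow\Rr,$$
the first being $P\mapsto P\cap C$ and the second the inclusion.

Let $Q\in\Yy$. By Lemma \ref{selfcent}(ii), the fiber of the first map over $Q$ is $(\Bb(G)_{\ge Q})^T$. The fiber of the second is $\Bb(C)_{\ge Q}$. Since $T\trianglelefteq N_N(Q)$, both are $N_N(Q)$-contractible by Lemma \ref{bouc}, and Theorem \ref{fiber} applies. If $O$ contains a $p$-central element, it is the least element of $\Rr$.
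\end{proof}

\begin{thm}\label{fixed}
Let $O\le L\le C$ and $H=L/O$. Suppose that:
\begin{itemize}
\item[(N1)] $O$ is purely noncentral in $G$;
\item[(N2)] $L\trianglelefteq N$, and $H$ has parabolic characteristic $p$;
\item[(N3)] $Z(S)\cap S_C\cap L\ne1$ for some Sylow $p$-subgroups $S_C\le S$ of $C$ and $G$.
\end{itemize}
Then $\Dd(G)^T$ and $\Dd(H)$ are $N$-homotopy equivalent.
\end{thm}

\begin{proof}
For $R\in\Bb(C)$ put $\overline R=(R\cap L)/O$, which is radical in $H$ by Lemma \ref{normal}. We claim that
$$R\in\Rr\iff\overline R\in\Dd(H).$$
After conjugating $S_C$ and $S$ by an element of $C$, we may assume $R\le S_C$. Choose $z\in Z(S)\cap S_C\cap L$ of order $p$. It centralizes $R$. Its image $\bar z$ is nontrivial by (N1), and is central in the Sylow $p$-subgroup $(S_C\cap L)/O$ of $H$.

If $R\in\Rr$, then $z\in R$ by Lemma \ref{selfcent}(ii) with $X=C$. So $\bar z\in\overline R$, and the same lemma applied to $H$ gives $\overline R\in\Dd(H)$. Conversely, if $\overline R$ is centric then $\bar z\in\overline R$, so $z\in R$ and $R\in\Rr$. This proves the claim.

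Thus $R\mapsto\overline R$ is an $N$-equivariant poset map $\Rr\to\Dd(H)$. Let $Q/O\in\Dd(H)$. For any $R\in\Bb(C)_{\ge Q}$ the group $\overline R\ge Q/O$ is centric, so $R\in\Rr$ by the claim. The fiber over $Q/O$ is therefore $\Bb(C)_{\ge Q}$. Lemma \ref{bouc}, Theorem \ref{fiber} and Proposition \ref{reduce} finish the proof.
\end{proof}

\section{Lefschetz modules and the Steinberg module}

\subsection*{Vertices and blocks}

Let $\fk$ be a field of characteristic $p$ which splits all subgroups of $G$. For an $A$-poset $\Xx$, let $\tC_*(\Xx)$ be the augmented chain complex of its order complex over $\fk$. The {\it reduced Lefschetz module}
$$\tL_A(\Xx)=\sum_{n\ge-1}(-1)^n[\tC_n(\Xx)]$$
lies in the Green ring of $\fk A$, and depends only on the $A$-homotopy type of $\Xx$. The indecomposable modules form a $\mathbb Z$-basis of this ring. A {\it summand} of a virtual module is an indecomposable module with nonzero coefficient in it. We need two standard facts, in which $N$ and $C$ are as in \ref{notation}.

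\begin{num}\label{green}
(Robinson \cite[proof of Cor.~3.2]{rob}; Brou\'e \cite[\S3]{broue}.) Let $\Xx$ be a $G$-poset. Green correspondence gives a bijection, preserving coefficients, from the summands of $\tL_G(\Xx)$ with vertex $T$ to the inflations to $N$ of the projective summands of $\tL_{N/T}(\Xx^T)$.
\end{num}

\begin{num}\label{block}
Suppose $p\nmid|N:C|$, and let $M$ be a $\fk[N/T]$-module whose restriction to $C/T$ is simple and projective. By Brauer's extended first main theorem \cite[\S6.4]{ben}, the block $b$ of $\fk N$ containing $M$ and its Brauer correspondent $b^G$ have defect group $T$. The Green correspondent of $M$ lies in $b^G$ \cite[\S14]{alp}.
\end{num}

\subsection*{The building and its automorphisms}

Let $H$ be a simple group of Lie type in characteristic $p$. As in the proof of \cite[Thm.~5.4]{mo}, which requires the Steinberg module of $H$ to be simple, this does not include the derived groups $Sp_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ for $p=2$, or ${}^2G_2(3)'$ for $p=3$.

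Let $\Omega$ be the set of Borel subgroups of $H$, and let $\Delta$ be the poset of proper parabolic subgroups, in the Lie theoretic sense. Let $I$ be the set of nodes of the Coxeter diagram, and $r=|I|$. The parabolic subgroups containing $B\in\Omega$ are denoted $B_J$ for $J\subseteq I$, with $B_\emptyset=B$ and $B_I=H$. Define
$$\St=\Big\{\sum a_BB\in\fk\Omega\ \Big|\ \sum_{B\le X}a_B=0\text{ for every parabolic }X\le H,\ X\notin\Omega\Big\}.$$
This is the Steinberg module, extended to $\aut(H)$. We use the following classical facts.

\begin{itemize}
\item[(L1)] $H$ has parabolic characteristic $p$, and $\Dd(H)=\Bb(H)$. Parabolic subgroups are self-normalizing, and $X\mapsto O_p(X)$ is an anti-isomorphism of posets $\Delta\to\Bb(H)$ \cite[\S\S2.6, 3.1]{gls}.
\item[(L2)] $\aut(H)$ permutes the types $J$ through symmetries of the diagram, and inner automorphisms preserve types. The symmetry group of the diagram is $S_3$ in type $D_4$, and has order at most $2$ otherwise \cite[\S\S2.5, 2.6]{gls}.
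\item[(L3)] As a $\fk H$-module, $\St$ is absolutely simple and projective, of dimension $|H|_p$ \cite[Ch.~6]{ce}.
\item[(L4)] Let $U$ be a Sylow $p$-subgroup of $H$. By the Bruhat decomposition, $\Omega_0=\{X\in\Delta\mid X\cap U=1\}$ is the set of Borel subgroups opposite to $N_H(U)$. The coordinate projection $\St\to\fk\Omega_0$ is bijective. Indeed, the apartments through $N_H(U)$ give a basis of $\St$ \cite[Thm.~4.73]{ab}, each contains one member of $\Omega_0$, and each member of $\Omega_0$ lies in exactly one of them.
\end{itemize}

For $n\ge0$ let $Y_n$ be the permutation module on the chains $\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_n\subsetneq I$, and put $\lambda=\sum_n(-1)^n[Y_n]$.

\begin{prop}\label{tensor}
If $H\trianglelefteq A$, then $\tL_A(\Delta)=[\St]\cdot\lambda$ in the Green ring of $\fk A$.
\end{prop}

\begin{proof}
Make $Y_*$ a complex with differential $\sum_{i\ge1}(-1)^i(\text{omit }J_i)$. The rule
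$$B\otimes(J_0,\dots,J_n)\longmapsto(B_{J_0}<\dots<B_{J_n})$$
restricts to an $A$-equivariant map $\varphi:\St\otimes Y_*\to\tC_*(\Delta)$. The face omitting $B_{J_0}$ depends on $B$ only through $B_{J_1}$ (read $J_1=I$ if $n=0$). Such faces therefore cancel, by the definition of $\St$, and $\varphi$ is a chain map.

Let $P$ be a Sylow $p$-subgroup of $A$, let $U=P\cap H$, and let $\Delta_0=\Delta\setminus\Omega_0$. The map $\Delta_0\to\Ss(U)$, $X\mapsto X\cap U$, has fiber $\{X\in\Delta\mid Q\le X\}=\Delta^Q$ over $Q$. This is $N_P(Q)$-contractible by (L1) and Lemma \ref{bouc}. Since $\Ss(U)$ has a greatest element, $\Delta_0$ is $P$-contractible. So $\tC_*(\Delta_0)$ is split exact over $\fk P$.

The chains not contained in $\Delta_0$ are those that start in $\Omega_0$. Hence $\tC_*(\Delta)/\tC_*(\Delta_0)=\fk\Omega_0\otimes Y_*$, and by (L4) the composite of $\varphi$ with the quotient map is bijective. Thus $\varphi$ is injective, and
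$$\tC_*(\Delta)={\rm im}\,\varphi\oplus\tC_*(\Delta_0)$$
as complexes of $\fk P$-modules. A short exact sequence of $\fk A$-modules splits if it splits over $P$. So, over $\fk A$, the map $\varphi$ splits in each degree and its cokernel is split exact. Now take alternating sums.
\end{proof}

\begin{lem}\label{sign}
Let $\Gamma$ be a group of symmetries of the diagram, and view $\lambda$ as a virtual $\fk\Gamma$-module. Let $\sgn$ be the sign representation of the action of $\Gamma$ on $I$.
\begin{itemize}
\item[(i)] If $p\nmid|\Gamma|$, then $\lambda=(-1)^{r-1}[\sgn]$.
\item[(ii)] If $p$ divides $|\Gamma|$, then $\lambda$ has a projective summand if and only if $\Gamma$ contains an odd permutation of $I$.
\end{itemize}
\end{lem}

\begin{proof}
If a subgroup of $\Gamma$ has $m$ orbits on $I$, the chains it fixes correspond to the ordered partitions of these orbits, and their alternating count is $(-1)^{m-1}$. A virtual $\Gamma$-set is determined by its fixed point counts. Comparing these gives
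$$(-1)^{r-1}\lambda=\begin{cases}
[\fk]&\text{if $\Gamma$ has no odd element,}\\
[\fk\Gamma]-[\fk]&\text{if $\Gamma$ is generated by an odd involution,}\\
[\fk\Gamma]-2[\ind_{S_2}^{S_3}\fk]+[\fk]&\text{if }\Gamma=S_3.
\end{cases}$$
Both assertions are immediate in the first two cases. In the third, writing $P(V)$ for the projective cover of $V$, the right side is $[P(\fk)]-[\fk]$ for $p=2$, is $[P(\sgn)]-[P(\fk)]+[\fk]$ for $p=3$, and is $[\sgn]$ for $p>3$.
\end{proof}

\section{The vertices of the reduced Lefschetz module}

We keep Notation \ref{notation}.

\begin{thm}\label{main}
Let $G$ have parabolic characteristic $p$, let $T$ be a $p$-subgroup, and let $L$ be the generalized Fitting subgroup of $C$. Suppose that $H=L/O$ is simple of Lie type in characteristic $p$, and that {\rm(N3)} holds. Let $N_0$ be the kernel of the action of $N$ on $I$, and $\Gamma=N/N_0$. Consider the conditions:
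\begin{itemize}
\item[(a)] $T=O$, and $T$ is purely noncentral;
\item[(b)] $p\nmid|C:L|$;
\item[(c)] $p\nmid|N:C|$.
\end{itemize}
\begin{enumerate}
\item If {\rm(a)--(c)} hold, then $\tL_G(\Dd(G))$ has exactly one summand with vertex $T$, and its coefficient is $(-1)^{r-1}$. It is the Green correspondent of the inflated extended Steinberg module $\St\otimes\sgn$, and it lies in a nonprincipal block with defect group $T$.
\item If one of {\rm(a)--(c)} fails, then $T$ is a vertex of a summand of $\tL_G(\Dd(G))$ if and only if
\begin{itemize}
\item[(E)] $T=O$, $p\nmid|N_0:L|$, $p$ divides $|\Gamma|$, and $\Gamma$ contains an odd permutation of $I$.
\end{itemize}
\end{enumerate}
\end{thm}

By (L2), condition (E) requires either $p=2$, or $p=3$ with $H$ of type $D_4$ and $\Gamma=S_3$. Outside case (E), the theorem gives \cite[Thm.~5.4]{mo} exactly as stated there.

\begin{proof}
{\it Step 1: Reduction to the building.} As $L$ is not nilpotent, $C$ has a component, and this centralizes $O$. So $C_G(O)\not\le O$. Since $O$ is radical in $C$, Lemma \ref{selfcent}(ii) shows that $O$ is purely noncentral. Thus (N1) holds, and (a)--(c) say just that $T=O$ and $p\nmid|N:L|$. Condition (N2) follows from (L1), as $L$ is characteristic in $C$. By Theorem \ref{fixed}, (L1), and Proposition \ref{tensor} for $A=N/O$,
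$$\tL_{N/T}(\Dd(G)^T)=[\St]\cdot\lambda .$$
By \ref{green}, we have to find the projective summands of this virtual module.

{\it Step 2: Tensoring with $\St$.} Let $V$ and $W$ be nonzero $\fk\Gamma$-modules. Since $\St$ is absolutely simple over $L\le N_0$, every $\fk N_0$-map $\St\otimes V\to\St\otimes W$ has the form $1\otimes f$. It is a $\fk N$-map exactly when $f$ is a $\fk\Gamma$-map. Hence $V\mapsto\St\otimes V$ takes nonisomorphic indecomposable modules to nonisomorphic indecomposable modules.

We claim that $\St\otimes V$ is projective over $N/T$ if and only if $V$ is projective over $\Gamma$ and
\begin{equation}
T=O\quad\text{and}\quad p\nmid|N_0:L|.\tag{$*$}
\end{equation}
Suppose $\St\otimes V$ is projective. By restriction, $\St$ is projective over $N_0/T$, so $|N_0/T|_p$ divides $\dim\St=|H|_p$. This is $(*)$. Moreover $V\cong(\St^*\otimes\St\otimes V)^{N_0}$ is projective, since the $N_0$-fixed points of a free $\fk[N/T]$-module form a free $\fk\Gamma$-module. Conversely, if $(*)$ holds then $H$ has $p'$-index in $N_0/T$, so $\St$ is projective over $N_0/T$. Then $\St\otimes\fk\Gamma\cong\ind_{N_0/T}^{N/T}\St$ is projective, and the claim follows.

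{\it Step 3: Conclusion.} By Steps 1 and 2, $T$ is a vertex if and only if $(*)$ holds and $\lambda$ has a projective summand over $\Gamma$. By Lemma \ref{sign}, this means that either $(*)$ holds and $p\nmid|\Gamma|$, which is (a)--(c), or else (E) holds. This proves (2).

Under (a)--(c) we have $[\St]\cdot\lambda=(-1)^{r-1}[\St\otimes\sgn]$. As $H$ has $p'$-index in $N/T$, the module $\St\otimes\sgn$ is simple and projective over both $N/T$ and $C/T$. Now \ref{green} gives the unique summand, and \ref{block} shows that its block has defect group $T$. This block is not principal: $p$ divides $|H|$, so $T$ is not a Sylow subgroup of $G$.
\end{proof}

\section{Examples: the exceptional case}

The proof of \cite[Thm.~5.4]{mo} infers that $\tL_N(\Delta)$ is a simple module up to sign, because this is true over $H$. That inference is not valid in the Green ring, as the following examples with $p=2$ show.

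\begin{num}
{\it A wreath product.} Let $H=L_3(2)$, let $A=\aut(H)\cong PGL_2(7)$, and let $G=A\wr T$ with $|T|=2$. A Sylow $2$-subgroup $D$ of $A$ is dihedral of order $16$. Its central involution $z$ lies in $H$, and $C_A(z)=D$. So the Sylow $2$-subgroup $S=D\wr T$ of $G$ has center $\langle(z,z)\rangle$, and $C_G(Z(S))=S$. Every nontrivial normal subgroup of $S$ contains $Z(S)$, so its centralizer is a $2$-group. Hence $G$ has parabolic characteristic $2$.

Here $N=C=T\times A$, with $A$ embedded diagonally, $O=T$ and $L=T\times H$. Condition (N3) holds with $S_C=T\times D$. Thus the hypotheses of Theorem \ref{main} hold, and (b) fails. The elements of $A\setminus H$ interchange the two nodes, so (E) holds and $T$ is a vertex.

This can be confirmed without Proposition \ref{tensor}. The order complex of $\Delta$ is the subdivided incidence graph of the Fano plane, so
$$\tL_A(\Delta)=[\ind_{S_4}^A\fk]+[\ind_{D}^A\fk]-[\ind_{D\cap H}^A\fk]-[\fk].$$
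The projective module $\ind_H^A\St$ is indecomposable, by Green's theorem, and is a direct summand of $\ind_{D\cap H}^A\fk=\ind_H^A\fk\Omega$. Its restriction to $H$ is $\St\oplus\St$. The other three terms restrict to a sum of two $7$-dimensional modules, to $\fk\Omega$, and to $\fk$, and each of these has $\St$ as a direct summand at most once. So $\ind_H^A\St$ does not cancel, and \ref{green} gives a summand with vertex $T$.
\end{num}

\begin{num}
{\it The Suzuki group.} We use the local data in \cite[\S2]{mo5} and \cite[Table~6.1]{mo}. The group $G=Suz$ has parabolic characteristic $2$. It contains a four-group $T$ with $C=L=T\times L_3(4)$ and $N=(A_4\times L_3(4)).2$. Condition (N3) holds because $L=C$. An involution of $N$ acts on $L_3(4)$ with centralizer $U_3(2)$, and so interchanges the two nodes. Thus $|N_0:L|=3$ and (E) holds. Therefore $T$ is a vertex, in addition to the dihedral vertex of order $8$ found in those papers. The statement in \cite[Prop.~6.1(i)]{mo} that there is only one nonprojective summand must be amended for this group.
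\end{num}

\end{document}
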